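\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pos}{pos}

\begin{document}
\title[Generating polytopes are strongly monotypic]{A short proof that generating polytopes are strongly monotypic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bui's theorem that polytopes with the generating property are strongly monotypic, as conjectured by McMullen, Schneider and Shephard. We show that an obstruction to strong monotypy passes from a generating polytope to one of its facets. This leaves only dimension three, where a single translation rules it out.
\end{abstract}

\maketitle

\section{Introduction}
McMullen, Schneider and Shephard \cite{mss} call a polytope \emph{monotypic} if its facet normals determine its combinatorial type. They call it \emph{strongly monotypic} if the normals determine even the combinatorial type of the arrangement of its facet hyperplanes.

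A polytope $P$ has the \emph{generating property} if each nonempty set $Q=P\cap(P+t)$ is a Minkowski summand of $P$, that is, $P=Q+R$ for some compact convex set $R$. (Allowing arbitrary families of translates gives the same notion \cite{karasev}, but we use only pairs.) It was proved in \cite{mss} that strongly monotypic polytopes have this property. The converse was proved there in $\mathbb R^3$ and conjectured in general. Bui \cite{bui} settled the conjecture.

\begin{theorem}[Bui]\label{thm:main}
If a polytope has the generating property, then it is strongly monotypic.
\end{theorem}

The proof in \cite{bui} starts from several theorems of \cite{mss} and derives new characterizations of monotypy and of strong monotypy. It then finds, in a supposed counterexample, a face that is a product of two simplices, and follows this face through a family of parallel sections. For the equivalence of the two properties, \cite[Section 3.2]{hmv} also cites a 2026 work of McMullen. We have not seen that work, so we can compare our argument only with \cite{bui}.

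Our proof uses no theorem on monotypic polytopes, and rests on two observations. First, the directions in which a given translate of a generating polytope $P$ meets the supporting face of $P$ form a convex cone (Lemma \ref{lem:cone}). Second, the normals of $P$ project to normals of each facet (Lemma \ref{lem:facet}), which reduces the problem to $\mathbb R^3$.

We regard a polytope $P$ as full-dimensional in $\mathbb R^n$, by passing to its affine hull. The set $N(P)$ consists of one outer normal for each facet. Lengths play no role, and we rescale normals by positive factors when convenient. A \emph{circuit} is a minimal linearly dependent set of vectors. Its linear dependence is unique up to a factor and has no zero coefficient. We call a circuit \emph{mixed} if at least two of these coefficients are positive and at least two are negative. Theorem \ref{thm:main} is the combination of the following two statements.

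\begin{theorem}\label{thm:sufficient}
If $N(P)$ contains no mixed circuit, then $P$ is strongly monotypic.
\end{theorem}

\begin{theorem}\label{thm:necessary}
If $P$ has the generating property, then $N(P)$ contains no mixed circuit.
\end{theorem}

The absence of mixed circuits is the circuit form of Condition $DD$ of \cite{bui}, and this sign pattern already appears in \cite[Section 3]{bui21}. We prove Theorem \ref{thm:sufficient} directly from the definition in Section \ref{sec:sufficient}, and Theorem \ref{thm:necessary} in Section \ref{sec:necessary}. Only textbook facts on polyhedra and support functions are assumed; see \cite{ziegler,schneider}.

The picture to keep in mind is a truncated roof: a horizontal rectangle with four facets sloping down from its sides. Shift a copy along one side, by slightly more than the length of that side. The copy misses the rectangle but still meets two opposite sloping facets, which the first observation forbids. This configuration, the translation, and the idea of locating the configuration by minimizing a positive hull are taken from \cite[Figure 1 and Section 3]{bui}.

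\section{Sufficiency of the circuit condition for strong monotypy}
\label{sec:sufficient}
For a nonempty compact convex set $K$, let $h_K(u)=\max_{p\in K}\langle u,p\rangle$, and let $F_K(u)$ be the face on which this maximum is attained. We abbreviate $F_P(u)$ to $F(u)$. For $c\in N(P)$ put
\[
	s_c(p)=h_P(c)-\langle c,p\rangle .
\]
Then $P$ is given by the inequalities $s_c\ge0$. At a relative interior point of the facet $F(c)$, the function $s_c$ vanishes and all the others are positive.

The \emph{sign vector} of $p\in\mathbb R^n$ lists the signs of the numbers $s_c(p)$. A cell of the arrangement of facet hyperplanes consists of the points with a given sign vector. One cell lies in the closure of another exactly when its sign vector arises from that of the other by replacing some entries with zero. It therefore suffices to show that $N(P)$ determines which sign vectors occur.

We begin with the vertices of the arrangement. For a basis $V\subseteq N(P)$ of $\mathbb R^n$, let $p_V$ be the common zero of the functions $s_v$, $v\in V$.

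\begin{lemma}\label{lem:vertices}
If $N(P)$ contains no mixed circuit, then the sign vector of $p_V$ depends only on $N(P)$ and $V$.
\end{lemma}
\begin{proof}
Let $c\in N(P)\setminus V$, and let $\sum_w\mu_w w=0$ be the dependence on $V\cup\{c\}$ with $\mu_c=1$. Its support is a circuit. The function $\sum_w\mu_w s_w$ is constant, and its value at $p_V$ is $s_c(p_V)$.

Suppose that at most one coefficient is negative. Evaluate the function in the relative interior of the corresponding facet, or in the interior of $P$ if there is no such coefficient. This gives $s_c(p_V)>0$. If at least two coefficients are negative, then $\mu_c$ is the only positive one, and evaluating in the relative interior of $F(c)$ gives $s_c(p_V)<0$.
\end{proof}

The rest is the standard fact that the vertices determine the other cells.

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Let $N(P')=N(P)$, and define $s'_c$ and $p'_V$ for $P'$ in the same way. Take any $q\in\mathbb R^n$. The closure of its cell is a polyhedron containing no line, and its vertices are among the points $p_V$. Hence $q=\sum_V\theta_Vp_V+r$, where the sum is a convex combination of these vertices and $r$ is in the recession cone of the polyhedron. Put $q'=\sum_V\theta_Vp'_V+r$. For each normal $c$,
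\[
	s_c(q)=\sum_V\theta_Vs_c(p_V)+\langle -c,r\rangle,\qquad
	s'_c(q')=\sum_V\theta_Vs'_c(p'_V)+\langle -c,r\rangle .
\]
Every term in the first expression is zero or has the sign of $s_c(q)$. By Lemma \ref{lem:vertices}, corresponding terms in the two expressions have equal signs. So $s'_c(q')$ has the sign of $s_c(q)$. Thus every sign vector of $P$ occurs for $P'$, and the converse holds by symmetry.
\end{proof}

\section{Necessity of the circuit condition for the generating property}
\label{sec:necessary}
Throughout this section, $P$ has the generating property. We write $\pos V$ for the set of nonnegative linear combinations of $V$.

\begin{lemma}\label{lem:cone}
Let $V$ be a nonempty set of vectors. If $P+t$ meets $F(v)$ for every $v\in V$, then it meets $F(u)$ for every $u\in\pos V$.
\end{lemma}
\begin{proof}
Write $P=Q+R$ with $Q=P\cap(P+t)$. Since $Q\subseteq P$, we have $h_R=h_P-h_Q\ge0$, and $h_R(w)=0$ exactly when $P+t$ meets $F(w)$. If $u=\sum_v\lambda_vv$ with $\lambda_v\ge0$, then sublinearity gives $h_R(u)\le\sum_v\lambda_vh_R(v)=0$.
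\end{proof}

Following \cite{mss}, we call a nonempty set $V\subseteq N(P)$ \emph{primitive} if it is linearly independent and $\pos V$ contains no further normal. The next lemma is essentially Property $M4$ of \cite[Theorem 1]{mss}. It follows by applying Lemma \ref{lem:cone} to short translations.

\begin{lemma}\label{lem:primitive}
Let $V$ be primitive and let $u=\sum_{v\in V}\lambda_vv$ with all $\lambda_v>0$. Then the facets containing $F(u)$ are exactly those with normals in $V$. In particular, $\dim F(u)=n-|V|$.
\end{lemma}
\begin{proof}
Let $c\in N(P)\setminus V$. As $c\notin\pos V$, there is an arbitrarily short vector $t$ with $\langle c,t\rangle<0$ and $\langle v,t\rangle\ge0$ for all $v\in V$. If $v\in V$ and $p$ is a relative interior point of $F(v)$, then $p-t\in P$ once $t$ is short enough. So $P+t$ meets all these facets, and by Lemma \ref{lem:cone} it meets $F(u)$. But it misses $F(c)$, because $\langle c,t\rangle<0$. Hence $F(u)\not\subseteq F(c)$.

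The normals of the facets containing $F(u)$ thus form a subset of $V$. Their positive hull is the normal cone of $F(u)$, which contains $u$. By linear independence, the subset is all of $V$.
\end{proof}

\begin{lemma}\label{lem:facet}
Let $a\in N(P)$, and let $\pi$ be the orthogonal projection onto $a^\perp$. Then the facet $F(a)$ has the generating property, and $\pi(c)$ is a normal of $F(a)$ for every $c\in N(P)$ with $\pi(c)\ne0$.
\end{lemma}
\begin{proof}
If $F(a)\cap(F(a)+t)$ is nonempty, then $t\perp a$, and this intersection is the face $F_Q(a)$ of $Q=P\cap(P+t)$. From $P=Q+R$ we get $F(a)=F_Q(a)+F_R(a)$, which proves the first claim.

Among the normals in $\pos\{a,c\}$ other than $a$, let $c'$ make the smallest angle with $a$. Then $\{a,c'\}$ is primitive, so $F(a)\cap F(c')$ has dimension $n-2$ by Lemma \ref{lem:primitive}. It is therefore a facet of $F(a)$. Its outer normal is $\pi(c')$, a positive multiple of $\pi(c)$.
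\end{proof}

\begin{proposition}\label{prop:three}
Theorem \ref{thm:necessary} holds for $n=3$.
\end{proposition}
\begin{proof}
Suppose not, and choose a mixed circuit whose positive hull is minimal under inclusion. After rescaling, its dependence reads
\[
	a_1+a_2=b_1+b_2 .
\]
These four normals are the vertices of a parallelogram $K$ in a plane missing the origin. Let $u=(a_1+a_2)/2$ be its center, and rescale all normals in $\pos K$ to lie in $K$.

\emph{The normals in $K$ are exactly the vertices and $u$.} Any other normal $c\in K$ would lie off one of the diagonals, say off $a_1a_2$ and on the same side as $b_1$. The open segment $cb_2$ lies in $K$ and contains no vertex, so it would cross the open segment $a_1a_2$. Then $\{a_1,a_2,c,b_2\}$ would be a mixed circuit whose positive hull lies in $\pos K$ and misses $b_1$, contrary to minimality. Next, if $u$ were not a normal, both $\{a_1,a_2\}$ and $\{b_1,b_2\}$ would be primitive, and Lemma \ref{lem:primitive} would give two different lists of the facets containing $F(u)$.

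Now take $x=(s_{a_2}-s_{a_1})/2$, $y=(s_{b_2}-s_{b_1})/2$ and $z=s_u$ as affine coordinates. The functions $\alpha=(s_{a_1}+s_{a_2})/2-s_u$ and $\beta=(s_{b_1}+s_{b_2})/2-s_u$ are constant, and evaluating in the relative interior of $F(u)$ shows that they are positive. The inequalities of our five facets become
\begin{equation}\label{eq:roof}
	z\ge0,\qquad |x|\le\alpha+z,\qquad |y|\le\beta+z .
\end{equation}
Each triple $\{u,a_i,b_j\}$ is primitive. By Lemma \ref{lem:primitive}, the four points $(\pm\alpha,\pm\beta,0)$ are vertices of $P$ at which all facet inequalities other than \eqref{eq:roof} are strict. Hence, for a small $\epsilon>0$, the four points
\[
	\bigl(\pm(\alpha+\epsilon),\ \pm(\beta+\epsilon),\ \epsilon\bigr)
\]
belong to $P$.

Let $t=(0,2\beta+2\epsilon,0)$. Then $P+t$ contains the two points $(\pm(\alpha+\epsilon),\beta+\epsilon,\epsilon)$, so it meets both $F(a_1)$ and $F(a_2)$. By Lemma \ref{lem:cone}, it meets $F(u)$. However, by \eqref{eq:roof}, in the plane $z=0$ the points of $P$ have $y\le\beta$ and those of $P+t$ have $y\ge\beta+2\epsilon$. This is a contradiction.
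\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
We use induction on $n$. A mixed circuit has at least four elements, so there is none for $n\le2$. The case $n=3$ is Proposition \ref{prop:three}. Let $n\ge4$, and suppose that $X\subseteq N(P)$ is a mixed circuit. We choose a normal $a$ and apply the projection $\pi$ onto $a^\perp$.

If $|X|=4$, then $\spn X$ has dimension three, and we choose $a\in N(P)$ outside it. As $\pi$ is injective on $\spn X$, the set $\pi(X)$ is a mixed circuit.

If $|X|\ge5$, then some three elements of $X$ have coefficients of the same sign, and we choose $a$ among them. The dependences among the vectors $\pi(c)$, $c\in X\setminus\{a\}$, are precisely the dependences of $X$ with the term in $a$ deleted. So these vectors form a mixed circuit.

In either case, Lemma \ref{lem:facet} shows that $F(a)$ is an $(n-1)$-dimensional polytope with the generating property and with a mixed circuit among its normals. This contradicts the induction hypothesis.
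\end{proof}

Together with Theorem \ref{thm:sufficient}, this proves Theorem \ref{thm:main}.

\end{document}
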